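\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\nat}{\mathbb{N}}
\newcommand{\no}{\mathbb{N}_0}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oh}{\overline{h}}
\newcommand{\uh}{\underline{h}}
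\newcommand{\ls}{\lesssim}

\begin{document}

\title{The exact order of entropy numbers for embeddings of generalised Morrey smoothness spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the entropy numbers of every compact embedding between generalised Besov-Morrey spaces $\cN^s_{\varphi,p,q}(\Omega)$, and of every compact embedding between generalised Triebel-Lizorkin-Morrey spaces $\cE^s_{\varphi,p,q}(\Omega)$, on a bounded open set $\Omega$. The functions $\varphi$ need only satisfy the conditions in the definition of the spaces, and all limiting cases are included. For power functions $\varphi$ this settles the critical smoothness and reveals a further range of slow decay. The proof rests on a tree approximation, which also gives a version of Sch\"utt's theorem for finite-dimensional Morrey spaces.
\end{abstract}

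\section{Introduction}

This paper is about the degree of compactness of embeddings between smoothness spaces modelled on the generalised Morrey spaces $\cM_{\varphi,p}(\rd)$ of Mizuhara \cite{Miz} and Nakai \cite{Nak}. Besov-Morrey spaces, which correspond to $\varphi(t)=t^{d/u}$, came into use through the work of Kozono and Yamazaki \cite{KY} on the Navier-Stokes equations. For general $\varphi$, the scales $\cN^s_{\varphi,p,q}$ and $\cE^s_{\varphi,p,q}$ are due to Nakamura, Noi and Sawano \cite{NNS}. The second scale contains the Sobolev-Morrey spaces.

Haroske, Moura and Skrzypczak \cite{HMS22} characterised the embeddings between the spaces $\cN^s_{\varphi,p,q}(\rd)$, none of which is compact. In \cite{HMS26} they found the compact ones on bounded domains. The next problem is to find the order of the entropy numbers of
\begin{equation}\label{emb}
\id_\cA:\ \cA^{s_1}_{\varphi_1,p_1,q_1}(\Omega)\hookrightarrow \cA^{s_2}_{\varphi_2,p_2,q_2}(\Omega),\qquad \cA\in\{\cN,\cE\}.
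\end{equation}
Put $\sigma=(s_1-s_2)/d$. For Besov and Triebel-Lizorkin spaces the order is always $k^{-\sigma}$, by the results of Birman and Solomyak \cite{BS} and of Edmunds and Triebel \cite{ET}. Haroske and Skrzypczak \cite{HS20} discovered that for $\varphi_i(t)=t^{d/u_i}$ the decay can be slower when $\sigma<\frac1{p_1}-\frac1{p_2}$. For $\sigma\le\frac1{p_1}-\frac1{p_2}$ their upper and lower bounds differ by a factor $k^\varepsilon$. Very recently Z.~Liu \cite{Liu} obtained upper and lower estimates for general $\varphi_i$. The main sharp results of that paper assume that $\varphi_2\ls\varphi_1^{\min(1,p_1/p_2)}$ on $(0,1]$. They cover $\sigma>(\frac1{p_1}-\frac1{p_2})_+$ and, under a growth restriction on $\varphi_1$, also $\sigma<\frac1{p_1}-\frac1{p_2}$. A logarithmic gap remains there for $\sigma=\frac1{p_1}-\frac1{p_2}$.

Our aim is to solve the problem for all embeddings \eqref{emb}; the answer is Theorem~\ref{fs}. It is expressed through a function $E_j$, given in Definition~\ref{defE} by an elementary extremal problem for $\varphi_1$ and $\varphi_2$. For the second scale it reads
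\[
e_k(\id_\cE)\sim\sup_{j:\,2^{jd}\ge k}2^{-j(s_1-s_2)}E_j(k),
\]
whatever $q_1$ and $q_2$ are. For the first scale one has in addition to distribute the $k$ bits among the levels $j$, and here $q_1$ and $q_2$ matter. Corollary~\ref{power} evaluates both formulas for power functions. At the critical smoothness three different logarithmic exponents occur. Slow decay occurs even for $p_1\ge p_2$, so one assertion of \cite{HS20} has to be corrected, cf.\ Remark~\ref{correction}.

The main tool is Proposition~\ref{tree}. It approximates a wavelet expansion on a tree of dyadic cubes, selected by a potential of a maximal function, and controls the error on all cubes at once. Adaptive trees have been used for entropy estimates in \cite{BS} and by Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}. Our summation of the error follows Hedberg's idea \cite{Hed}. The distribution of bits is related to the vector-valued versions of Sch\"utt's theorem \cite{Sch} due to Edmunds and Netrusov \cite{EN} and to Mayer and Ullrich \cite{MU}.

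Section~\ref{prelim} collects the definitions and the known facts that we use. In Section~\ref{finite} we construct packings and the tree approximation, and we solve the finite-dimensional problem, cf.\ Theorem~\ref{schuett}. Section~\ref{seq} treats the sequence spaces. In Section~\ref{func} we pass to the function spaces and work out examples.

\section{Preliminaries}\label{prelim}

We write $\no=\nat\cup\{0\}$, $a_+=\max(a,0)$ and $\log=\log_2$. The relation $A\ls B$ means $A\le CB$ with $C$ independent of the running variables, and $A\sim B$ means $A\ls B\ls A$. The dyadic cubes are $Q_{j,m}=2^{-j}([0,1)^d+m)$, $j\in\mathbb Z$, $m\in\mathbb Z^d$. A cube $Q$ has side length $\ell(Q)$, and $\langle f\rangle_Q=|Q|^{-1}\int_Qf$. Let $\cD$ consist of the dyadic subcubes of $Q^0=[0,1)^d$, and $\cD_j$ of those with side length $2^{-j}$.

\begin{definition}
Let $0<p<\infty$. A function $\varphi:(0,\infty)\to(0,\infty)$ belongs to $\cG_p$ if $\varphi(t)$ is nondecreasing and $\varphi(t)t^{-d/p}$ is nonincreasing. For such $\varphi$ the space $\cM_{\varphi,p}(\rd)$ is given by the quasi-norm
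\[
\|f\mid\cM_{\varphi,p}\|=\sup_{Q\text{ dyadic}}\varphi(\ell(Q))\,\langle|f|^p\rangle_Q^{1/p}.
\]
\end{definition}

If $f$ vanishes outside a dyadic cube, it suffices to take the supremum over the subcubes of that cube. Let $\Delta_jf$, $j\in\no$, be the Littlewood-Paley blocks of $f\in\mathcal S'(\rd)$ for a smooth dyadic resolution of unity.

\begin{definition}[\cite{NNS}]
Let $s\in\mathbb R$, $0<p<\infty$, $0<q\le\infty$ and $\varphi\in\cG_p$. The spaces $\cN^s_{\varphi,p,q}(\rd)$ and $\cE^s_{\varphi,p,q}(\rd)$ are given by the quasi-norms
\begin{equation}\label{norms}
\big\|\big(2^{js}\|\Delta_jf\mid\cM_{\varphi,p}\|\big)_j\mid\ell_q\big\|
\qquad\text{and}\qquad
\big\|\,\|(2^{js}\Delta_jf)_j\mid\ell_q\|\mid\cM_{\varphi,p}\big\|,
\end{equation}
respectively. For $\cE^s_{\varphi,p,q}$ with $q<\infty$ it is part of the definition that, for some $C,\varepsilon>0$,
\begin{equation}\label{eps}
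\varphi(r)\le C(r/t)^\varepsilon\varphi(t),\qquad 0<r\le t.
\end{equation}
On a nonempty bounded open set $\Omega\subset\rd$ the spaces are defined by restriction, with the quotient quasi-norm.
\end{definition}

For $\varphi(t)=t^{d/u}$, $p\le u<\infty$, we write $\cN^s_{u,p,q}$ and $\cE^s_{u,p,q}$. For $u=p$ these are $B^s_{p,q}$ and $F^s_{p,q}$.

\subsubsection*{The wavelet characterisation}

Let $\{\psi_m,\psi^G_{j,m}\}$ be an orthonormal system of compactly supported Daubechies wavelets on $\rd$. Here $j\in\no$, $m\in\mathbb Z^d$, and $G$ takes $2^d-1$ values. Let $a^s_{\varphi,p,q}$ be the space of sequences $(\lambda_{j,m})$ obtained by replacing $\Delta_jf$ in the quasi-norm \eqref{norms} of $\cA^s_{\varphi,p,q}$ with $\sum_m\lambda_{j,m}\chi_{Q_{j,m}}$. The next theorem is \cite[Theorem~3.1]{HMS22} for $\cA=\cN$, and is proved in \cite{HLMS} for $\cA=\cE$.

\begin{theorem}\label{wavelet}
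If the wavelets are sufficiently smooth, the map which sends $f$ to $\lambda_m=(f,\psi_m)$, $\lambda^G_{j,m}=2^{jd/2}(f,\psi^G_{j,m})$ is an isomorphism of $\cA^s_{\varphi,p,q}(\rd)$ onto the space of sequences with
\[
\Big\|\sum_m\lambda_m\chi_{Q_{0,m}}\Bigm|\cM_{\varphi,p}\Big\|+\sum_G\|\lambda^G\mid a^s_{\varphi,p,q}\|<\infty .
\]
Its inverse is given by the wavelet series, which converges unconditionally in $\mathcal S'(\rd)$.
\end{theorem}

\subsubsection*{Entropy numbers}

Let $T:X\to Y$ be a bounded operator between quasi-Banach spaces. Then $e_k(T)$ is the infimum of all $\varepsilon>0$ such that $2^{k-1}$ balls of radius $\varepsilon$ cover the image of the unit ball of $X$. If this image contains $2^k$ points at mutual distances at least $\varepsilon$, then $e_k(T)\gtrsim\varepsilon$.

We count nets by counting bits. A set whose elements can be recovered from binary strings of length at most $n$ has fewer than $2^{n+1}$ elements. An integer $m$ has a self-delimiting description with $O(\log(2+|m|))$ bits, so lists of integers can simply be concatenated.

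\begin{lemma}\label{soft}
Let $\Xi(k)>0$, $k\in\nat$. Suppose that $e_{Mk}(T)\ls\Xi(k)$ for some $M\in\nat$, and that $e_{\Lambda k}(T)\ge c_\Lambda\Xi(k)$ with $c_\Lambda>0$ for every $\Lambda\in\nat$. Then $e_k(T)\sim e_{2k}(T)\sim\Xi(k)$.
\end{lemma}

\begin{proof}
We have $e_k\ge e_{2k}\gtrsim\Xi(k)$. For $k\ge M$ and $n=\lfloor k/M\rfloor$,
\[
e_k\le e_{Mn}\ls\Xi(n)\ls e_{2M^2n}\le e_{Mk}\ls\Xi(k).
\]
The finitely many $k<M$ affect only the constants.
\end{proof}

\section{Finite-dimensional Morrey spaces and tree approximation}\label{finite}

From now on $0<p_i<\infty$ and $\varphi_i\in\cG_{p_i}$, $i=1,2$. We normalise $\varphi_i(1)=1$ and abbreviate $\cM_i=\cM_{\varphi_i,p_i}$,
\[
p=p_1,\qquad \gamma=\min\Big(\frac1{p_1},\frac1{p_2}\Big),\qquad a_\nu=\varphi_1(2^{-\nu})^{-p},\qquad b_\nu=\varphi_2(2^{-\nu}).
\]
Then
\begin{equation}\label{ab}
a_0=b_0=1,\qquad a_\nu\le a_j\le2^{(j-\nu)d}a_\nu,\qquad b_j\le b_\nu\qquad(0\le\nu\le j).
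\end{equation}
A function $f$ on $Q^0$ has $\|f\mid\cM_1\|\le1$ precisely when $\langle|f|^p\rangle_Q\le a_\nu$ for all $\nu\in\no$ and $Q\in\cD_\nu$.

Let $m^j_i$ be the $2^{jd}$-dimensional space of functions on $Q^0$ that are constant on each cube of $\cD_j$, with the quasi-norm of $\cM_i$. Only cubes of level $\nu\le j$ are needed in this quasi-norm. Let $\id_j:m^j_1\to m^j_2$ be the identity.

\begin{definition}\label{defE}
For $j\in\no$ let $A_j$ be the set of triples $(\nu,v,w)$ with $\nu\in\{0,\dots,j\}$ and real $v,w$ such that
\begin{equation}\label{adm}
1\le v\le a_\nu,\qquad v\le w\le\min\big(a_j,\,2^{(j-\nu)d}v\big).
\end{equation}
Put
\[
F(\nu,v,w)=b_\nu\,v^\gamma w^{\frac1p-\gamma},\qquad
H_j(\nu,v,w)=2^{\nu d}\,\frac{\log(2v)}v+2^{jd}\,\frac{\log(2w/v)}w,
\]
and
\[
E_j(t)=\max\{F(\nu,v,w):\ (\nu,v,w)\in A_j,\ H_j(\nu,v,w)\ge t\},\qquad 0<t\le2^{jd}.
\]
For $s>0$ and $t\ge1$ we set
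\begin{equation}\label{Psi}
\Psi(t)=\sup_{j:\,2^{jd}\ge t}2^{-js}E_j(t).
\end{equation}
\end{definition}

\begin{remark}
A triple describes a function of height $w^{1/p}$ on $2^{jd}/w$ cubes of $\cD_j$, which form clusters in $2^{\nu d}/v$ cubes of $\cD_\nu$. The two terms of $H_j$ count the bits needed to locate the clusters and the small cubes within them. The number $F$ measures the size of one cluster in $\cM_2$.

The function $E_j$ is nonincreasing, and the triple $(0,1,1)$ shows that $E_j\ge1$.
\end{remark}

We let $\tilde A_j$ be defined as $A_j$, but with $2a_\nu$ and $2a_j$ in \eqref{adm}.

\begin{lemma}\label{elem}
Let $N_j=\max_{0\le\nu\le j}b_\nu a_\nu^\gamma a_j^{1/p-\gamma}$.
\begin{itemize}
\item[\upshape\bfseries(i)] $\|\id_j\|\le N_j\le2^{jd/p}$, and $E_j(t)=N_j$ for $0<t\le j+1$.
\item[\upshape\bfseries(ii)] $H_j(\nu,v,w)\le2^{jd+1}\log(2w)/w$ on $\tilde A_j$. In particular, $E_j(t)\le C_\Lambda$ if $t\ge2^{jd}/\Lambda$.
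\item[\upshape\bfseries(iii)] Let $0<t\le2^{jd}$. If $(\nu,v,w)\in\tilde A_j$ and $H_j(\nu,v,w)\ge t/2$, then $F(\nu,v,w)\le32^{1/p}E_j(t)$. In particular, $E_j(t/2)\le32^{1/p}E_j(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $f$ is in the unit ball of $m^j_1$, then $|f|^p\le a_j$. Hence, for $Q\in\cD_\nu$,
\[
\langle|f|^{p_2}\rangle_Q^{1/p_2}\le\langle|f|^{1/\gamma}\rangle_Q^\gamma\le a_\nu^\gamma a_j^{1/p-\gamma}.
\]
This and \eqref{ab} give the first two inequalities. If $M\in\nat$ is a power of $2$, then $\log(2r)/r$ attains its minimum over $[1,M]$ at $r=M$. We apply this to $r=v\le2^{\nu d}$ and to $r=w/v\le2^{(j-\nu)d}$, and obtain $H_j\ge jd+2$ on $A_j$. So for $t\le j+1$ the constraint $H_j\ge t$ is void, and the maximum is attained at a triple $(\nu,a_\nu,a_j)$.

(ii) As $2^{\nu d}/v\le2^{jd}/w$, we have $H_j\le2^{jd}\log(4w)/w$. The second claim follows from $F\le w^{1/p}$.

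(iii) If $w<32$, use $F\le w^{1/p}$ and $E_j\ge1$. Otherwise pass to the triple $(\nu,v/32,w/32)$ if $v\ge32$, and to $(0,1,w/32)$ if $v<32$. The new triple lies in $A_j$, and $F$ has decreased at most by the factor $32^{1/p}$. For $r\ge32$, replacing $r$ with $r/32$ multiplies $\log(2r)/r$ by at least $32/6$. So $H_j$ has at least doubled; in the second case we use (ii) to see this.
\end{proof}

\begin{lemma}\label{packing}
For every $\Lambda\ge1$ there is $c=c(\Lambda,d,p_1,p_2)>0$ with the following property. If $0<t\le2^{jd}$, the unit ball of $m_1^j$ contains at least $2^{\Lambda t+j+1}$ elements whose mutual distances in $m^j_2$ are at least $cE_j(t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{elem}(i) we may assume $t\ge j+1$. As $\Lambda$ is arbitrary, it then suffices to find $2^{\Lambda t}$ elements.

We use the Gilbert-Varshamov bound. Over an alphabet of $M\ge2$ letters there is a code of at least $M^{K/2}$ words of length $K$, any two of which differ in at least $K/16$ places. Indeed, a Hamming ball of radius less than $K/16$ has at most $2^{0.34K}M^{K/16}\le M^{K/2}$ elements.

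\emph{Step 1.} Put $t'=8(d+1)\Lambda t$, and suppose first that $t'>2^{jd}$. Then $E_j(t)\ls1$ by Lemma~\ref{elem}(ii). A code with $K=2^{jd}$ and $M=\lceil4^\Lambda\rceil$, read as a set of functions with values in $\{\frac1M,\frac2M,\dots,1\}$, has the required properties.

\emph{Step 2.} Let $t'\le2^{jd}$. Choose $(\nu,v,w)\in A_j$ with $H_j\ge t'$ and $F=E_j(t')\gtrsim E_j(t)$. If $p_2<p$, we replace $w$ with $v$. This leaves $F$ unchanged and at worst halves $H_j$. Next we round $v$ and $w/v$ down to powers of $2^d$, which at worst divides $H_j$ by $d+1$. The resulting triple is in $A_j$ and satisfies $F\gtrsim E_j(t)$ and
\[
H_j=L\log(2v)+LK\log M\ge4\Lambda t,
\quad\text{where}\quad L=\frac{2^{\nu d}}v,\ \ K=2^{(j-\nu)d}\frac vw,\ \ M=\frac{2w}v.
\]
Divide $Q^0$ into $L$ congruent dyadic cubes. Each contains $v$ cubes of $\cD_\nu$; select one of them. Divide each selected cube into $K$ congruent dyadic cubes. In each of these choose one of its $w/v$ cubes from $\cD_j$ and a sign. This is a choice among $M$ letters, and we require that the $K$ letters belonging to a selected cube form a codeword. Let $f$ equal $\pm w^{1/p}$ on the chosen cubes of $\cD_j$, and $0$ elsewhere.

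For $P\in\cD_i$ the mean $\langle|f|^p\rangle_P$ is at most $\max(1,2^{(i-\nu)d}v)$ if $i\le\nu$. It is at most $\max(v,2^{(i-j)d}w)$ if $\nu\le i\le j$. By \eqref{ab} and \eqref{adm} both numbers are at most $a_i$, so $\|f\mid\cM_1\|\le1$.

The code has at least $\max(2,M^{K/2})$ words. Hence the logarithm of the number of functions $f$ is at least
\[
L\Big(\log v+\frac12+\frac K4\log M\Big)\ge\frac{H_j}4\ge\Lambda t .
\]
Two of these functions differ by at least $w^{1/p}$ on at least $K/16$ cubes of $\cD_j$ inside one cube of $\cD_\nu$. Their distance in $\cM_2$ is therefore at least $b_\nu w^{1/p}(v/16w)^{1/p_2}$. This equals $16^{-1/p_2}F$, because $\gamma=1/p_2$ or $v=w$.
\end{proof}

For a complex sequence $x=(x_R)_{R\in\cD}$ we write $x_j=\sum_{R\in\cD_j}x_R\chi_R$.

\begin{proposition}\label{tree}
Let $s>0$ and $t\ge1$. There is a set $Z_t$ of at most $2^{Ct}$ finitely supported sequences with the following property. For every $x$ with $\|\sup_j|x_j|\mid\cM_1\|\le1$ there is $z\in Z_t$ such that $y=x-z$ satisfies
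\begin{align}
\|y_j\mid\cM_2\|&\le C\,E_j(t)\qquad\text{whenever }2^{jd}\ge t,\label{one}\\
\big\|\,\|(2^{-js}y_j)_j\mid\ell_q\|\mid\cM_2\big\|&\le C'\,\Psi(t).\label{all}
\end{align}
In \eqref{all} we assume that $q=\infty$, or that $0<q<\infty$ and $\varphi_2$ satisfies \eqref{eps}. The constant $C$ depends only on $d,p_1,p_2,s$, and $C'$ is independent of $t$ and $x$.
\end{proposition}

\begin{proof}
\emph{Step 1. The tree.} Let $h=\max(1,\sup_j|x_j|^p)$ on $Q^0$. For $Q\in\cD_\nu$ put
\[
\oh_Q=\langle h\rangle_Q,\qquad \uh_Q=\langle h^{1/2}\rangle_Q^2,\qquad\text{so that}\qquad
\max(1,|x_Q|^p)\le\uh_Q\le\oh_Q\le2a_\nu .
\]
Let $h^*=\sup_{Q\in\cD}\uh_Q\chi_Q$. Then $h^*\ge h$ almost everywhere. The dyadic maximal inequality in $L_2$, applied to $h^{1/2}$, gives $\int h^*\le4\int h\le8$. Let $\mu$ be the measure with density $th^*$, and define
\[
W(R)=\sum_{P\in\cD,\ P\supset R}\frac1{\mu(P)},\qquad \cT=\{R\in\cD:\ W(R)\le12\}.
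\]
The set $\cT$ contains $Q^0$, and with every cube it contains its ancestors. The cubes of $\cT$ through a given point form a chain. Therefore
\begin{equation}\label{card}
\#\cT=\int\sum_{P\in\cT}\frac{\chi_P}{\mu(P)}\,\mathrm d\mu\le12\,\mu(Q^0)\le96\,t .
\end{equation}

\emph{Step 2. Quantisation.} For $R\in\cD$ put
\[
n_R=\max\Big(1,\ t|R|\max_{P\supset R}\uh_P\Big),\qquad l_R=1+\Big\lceil\frac sd\log n_R\Big\rceil,\qquad \delta_R=(t|R|)^{-1/p}2^{-l_R}.
\]
For $R\in\cT$ let $z_R$ arise from $x_R$ by rounding the real and imaginary parts towards zero to multiples of $\delta_R$. For $R\notin\cT$ let $z_R=0$. Then $|y_R|\le|x_R|$ for all $R$, and
\begin{equation}\label{round}
|y_R|\le(t|R|)^{-1/p}\,n_R^{-s/d},\qquad R\in\cT .
\end{equation}
The tree $\cT$ is described by $2^d\#\cT$ bits. Since $|x_R|^p\le\uh_R$, we have $|z_R|/\delta_R\le n_R^{1/p}2^{l_R}$. So the integer $l_R$ and the Gaussian integer $z_R/\delta_R$ together need $O(1+\log n_R)$ bits. If $n_R>1$, then $n_R\le t|R|h^*$ on $R$. Hence
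\[
\sum_{R\in\cD}\log n_R\ls\sum_{R:\,n_R>1}n_R^{1/2}
\le\int_{Q^0}\ \sum_{j:\,2^{jd}<th^*}2^{jd/2}(th^*)^{1/2}\ls t\int h^*\ls t .
\]
Together with \eqref{card} this shows that $z$ is described by $O(t)$ bits. We let $Z_t$ be the set of all sequences $z$ obtained in this way.

\emph{Step 3. Estimates on a fixed cube.} Fix $Q\in\cD_\nu$ and write $\oh=\oh_Q$, $\uh=\uh_Q$. Put
\begin{equation}\label{Theta}
\Theta(w)=\frac w{\oh}+\Big(\frac w{\uh}\Big)^{1/2},\qquad\text{so that}\qquad\langle\Theta(h)\rangle_Q=2 .
\end{equation}
Let $R\in\cD_j$, $R\subset Q$, and let $\uh\le w\le\max(\uh,|x_R|^p)$. The $n$-th ancestor $P$ of $Q$ satisfies $\mu(P)\ge t|Q|\max(\oh,2^{nd})$. The $n$-th ancestor $P$ of $R$ satisfies $\mu(P)\ge t|R|\max(w,2^{nd}\uh)$ as long as $P\subset Q$. For $\alpha\ge\beta>0$ we have
\[
\sum_{n\ge0}\frac1{\max(\alpha,2^{nd}\beta)}\le\frac{3\log(2\alpha/\beta)}\alpha .
\]
Consequently
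\begin{equation}\label{pot}
W(R)\le\frac3t\Big(2^{\nu d}\,\frac{\log(2\oh)}{\oh}+2^{jd}\,\frac{\log(2w/\uh)}w\Big).
\end{equation}
We call $Q$ \emph{thin} if $2^{\nu d}\log(2\oh)/\oh\ge2t$. A thin cube has $2^{\nu d}\ge t$.

\emph{Substep 3.1. Large errors.} We claim that, if $w:=|y_R|^p>\uh$, then
\begin{equation}\label{large}
2^{jd}\ge t\qquad\text{and}\qquad b_\nu|y_R|\ls E_j(t)\,\Theta(w)^\gamma .
\end{equation}
Note that $w\le2a_j$ and that $h\ge w$ on $R$. Averaging $h$ and $h^{1/2}$ over $Q$ gives
\begin{equation}\label{two}
w\le2^{(j-\nu)d}\,\oh,\qquad w\le2^{(j-\nu)d}(w\uh)^{1/2}.
\end{equation}

If $Q$ is thin, then $(\nu,\oh,\max(w,\oh))$ lies in $\tilde A_j$ and has $H_j\ge2t$. Lemma~\ref{elem}(iii) yields $b_\nu\oh^{\,\gamma}w^{1/p-\gamma}\ls E_j(t)$, and \eqref{large} follows.

If $Q$ is not thin, then
\[
2^{jd}\ge t\qquad\text{and}\qquad2^{jd}\,\frac{\log(2w/\uh)}w\ge t .
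\]
For $R\in\cT$ this holds because $1\le w\le2^{jd}/t$ by \eqref{round}. For $R\notin\cT$ it holds because \eqref{pot} and $W(R)>12$ show that the second expression exceeds $2t$. Now put $v=\min(\oh,(w\uh)^{1/2})$. By \eqref{two} we have $(\nu,v,w)\in\tilde A_j$. Moreover $\log(2w/v)\ge\frac12\log(2w/\uh)$, so $H_j(\nu,v,w)\ge t/2$. Lemma~\ref{elem}(iii) gives $b_\nu w^{1/p}\ls E_j(t)(w/v)^\gamma$. Since $w/v\le\Theta(w)$, this proves \eqref{large}.

\emph{Substep 3.2. Small errors.} Put $J=\nu$ if $Q$ is thin. Otherwise let $J$ be the least integer $J\ge\nu$ with $2^{Jd}\ge t\uh$. In both cases $2^{Jd}\ge t$, and
\begin{equation}\label{small1}
b_\nu\,\uh^{1/p}\ls E_j(t),\qquad j\ge J .
\end{equation}
This follows from Lemma~\ref{elem}(iii), applied to $(\nu,\oh,\oh)$ in the first case and to $(\nu,\uh,\uh)$ in the second.

Let $\nu\le j<J$. Then $Q$ is not thin and $2^{jd}\le2^{(J-1)d}<t\uh$. So \eqref{pot} with $w=\uh$ gives $W(R)\le9$, and $R\in\cT$. As $n_R\ge t\uh2^{-jd}$, it follows from \eqref{round} that
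\begin{equation}\label{small2}
|y_R|\le\uh^{1/p}\Big(\frac{2^{jd}}{t\uh}\Big)^{\frac1p+\frac sd}\ls\uh^{1/p}\,2^{-(J-j)(s+\frac dp)},\qquad\nu\le j<J .
\end{equation}

\emph{Step 4. Proof of \eqref{one}.} Let $2^{jd}\ge t$ and $\nu\le j$. We claim that
\[
b_\nu|y_j|\ls E_j(t)\,(1+\Theta(h))^\gamma\qquad\text{on }Q .
\]
For $j\ge J$ this follows from \eqref{large} and \eqref{small1}. For $j<J$ put $w=2^{jd}/t\in[1,\uh)$. Then $|y_j|^p\le w$ on $Q$ by \eqref{round}, and Lemma~\ref{elem}(iii) applies to $(\nu,w,w)$. This proves the claim. Since $\gamma p_2\le1$, the claim and \eqref{Theta} imply \eqref{one}.

\emph{Step 5. Proof of \eqref{all}.} Fix a point $\xi\in Q$ with $h(\xi)<\infty$. We split the sequence $\omega_j=2^{-js}b_\nu|y_j(\xi)|$ into three parts.

First take the levels $j\ge\nu$ with $|y_j(\xi)|^p\le\uh$. By \eqref{small2}, and by \eqref{small1} at the level $J$,
\begin{equation}\label{part1}
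\omega_j\ls2^{-Js}b_\nu\uh^{1/p}\,2^{-\min(s,\frac dp)|j-J|}\ls\Psi(t)\,2^{-\min(s,\frac dp)|j-J|}.
\end{equation}
So this part has $\ell_q$-norm $\ls\Psi(t)$.

Next group the remaining levels $j\ge\nu$ according to the number $l\in\no$ for which $2^l\uh<|y_j(\xi)|^p\le2^{l+1}\uh$. Only groups with $2^l\uh\le h(\xi)$ occur. Because of the factor $2^{-js}$, the $\ell_q$-norm of a group is comparable to its first term. By \eqref{large} that term is $\ls\Psi(t)\Theta(2^l\uh)^\gamma$. Since $\Theta(2w)\ge\sqrt2\,\Theta(w)$, these bounds increase geometrically in $l$. So this part has $\ell_q$-norm $\ls\Psi(t)\Theta(h(\xi))^\gamma$.

Finally let $j<\nu$, and let $P\in\cD_j$ contain $Q$. As $|y_P|^p\le\uh_P$, we may apply \eqref{part1} with $P$ in place of $Q$. We obtain $2^{-js}b_j|y_P|\ls\Psi(t)$, that is, $\omega_j\ls\Psi(t)b_\nu/b_j$. By \eqref{ab} if $q=\infty$, and by \eqref{eps} otherwise, this part has $\ell_q$-norm $\ls\Psi(t)$.

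Altogether $\|(\omega_j)_j\mid\ell_q\|\ls\Psi(t)(1+\Theta(h(\xi)))^\gamma$. We take the $p_2$-mean over $Q$, use \eqref{Theta}, and take the supremum over $Q$.
\end{proof}

\begin{theorem}\label{schuett}
For $j\in\no$ and $1\le k\le2^{jd}$,
\[
e_k(\id_j:m^j_1\to m^j_2)\sim E_j(k),
\]
with constants depending only on $d$, $p_1$ and $p_2$.
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{packing}. Let $C$ be the constant of Proposition~\ref{tree} for $s=1$. If $k\ge C+1$, we apply \eqref{one} with $t=k/(C+1)$ to sequences supported on $\cD_j$, and then use Lemma~\ref{elem}(iii). If $k<C+1$, then $e_k(\id_j)\le N_j=E_j(1)\ls E_j(k)$.
\end{proof}

\begin{remark}\label{classical}
Let $\varphi_2(t)=t^{d/p_2}$. Then $b_\nu v^\gamma\le1$ on $A_j$, with equality for the triples $(0,1,w)$. In view of Lemma~\ref{elem}(ii),
\begin{equation}\label{Eclass}
E_j(t)\sim\min\Big(a_j,\ \frac{2^{jd}}t\log\frac{2^{jd+1}}t\Big)^{(\frac1{p_1}-\frac1{p_2})_+}.
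\end{equation}
For $a_j=2^{jd}$, Theorem~\ref{schuett} is thus Sch\"utt's theorem \cite{Sch}. For $k\ge2^{jd+1}$ the order of $e_k(\id_j)$ does not depend on $\varphi_1,\varphi_2$; it is given in \cite[Proposition~3.8]{Liu}.
\end{remark}

\section{Entropy numbers of embeddings of sequence spaces}\label{seq}

Let $s>0$ and $0<q_1,q_2\le\infty$. We consider the spaces of sequences $(x_R)_{R\in\cD}$ with the quasi-norms
\begin{align*}
\|x\mid\fn_1\|&=\big\|(\|x_j\mid\cM_1\|)_j\mid\ell_{q_1}\big\|,&
\|x\mid\fn_2\|&=\big\|(2^{-js}\|x_j\mid\cM_2\|)_j\mid\ell_{q_2}\big\|,\\
\|x\mid\fe_1\|&=\big\|\,\|(x_j)_j\mid\ell_{q_1}\|\mid\cM_1\big\|,&
\|x\mid\fe_2\|&=\big\|\,\|(2^{-js}x_j)_j\mid\ell_{q_2}\|\mid\cM_2\big\|.
\end{align*}
For $k\in\nat$ put
\begin{equation}\label{Phi}
\Phi(k)=\sup_\theta\ \bigg\|\bigg(\frac{2^{js}\,\theta_j^{1/q_2}}{E_j(\theta_jk)}\bigg)_{j:\,\theta_j>0}\biggm|\ell_{q_1}\bigg\|^{-1}.
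\end{equation}
The supremum is taken over all finitely supported sequences $\theta=(\theta_j)_{j\in\no}$ with $\theta_j\ge0$, $\sum_j\theta_j=1$ and $\theta_jk\le2^{jd}$. Let $j_k$ be the least $j\in\no$ with $2^{jd}\ge k$. Concentrating $\theta$ on one level shows that
\begin{equation}\label{triv}
\Phi(k)\ge\Psi(k)\ge2^{-j_ks}\sim k^{-s/d}.
\end{equation}

\begin{theorem}\label{main}
Let $s>0$, $0<p_i<\infty$, $0<q_i\le\infty$ and $\varphi_i\in\cG_{p_i}$, $i=1,2$.
\begin{itemize}
\item[\upshape\bfseries(i)] We have $\fn_1\hookrightarrow\fn_2$ if and only if $\Phi(1)<\infty$. In that case the embedding satisfies $e_k\sim e_{2k}\sim\Phi(k)$.
\item[\upshape\bfseries(ii)] Let $\varphi_2$ satisfy \eqref{eps} if $q_2<\infty$. We have $\fe_1\hookrightarrow\fe_2$ if and only if $\Psi(1)<\infty$. In that case the embedding satisfies $e_k\sim e_{2k}\sim\Psi(k)$.
\end{itemize}
\end{theorem}

\begin{proof}
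\emph{Step 1.} Let $\Xi$ denote $\Phi$ in (i) and $\Psi$ in (ii). We prove two statements about the unit ball of the source space, with distances measured in the target space.
\begin{itemize}
\item[(L)] For $\Lambda\in\nat$ and $\varepsilon<\Xi(k)$, it contains $2^{\Lambda k}$ finitely supported sequences at mutual distances at least $c_\Lambda\varepsilon$.
\item[(U)] If $\Xi(k)<\infty$, it has a $C\Xi(k)$-net of at most $2^{Ck}$ finitely supported sequences.
\end{itemize}
For $k=1$ these statements give the criterion for continuity. Lemma~\ref{soft} then gives the rest.

In case (ii), statement (L) follows from Lemma~\ref{packing}, applied on a single level. Statement (U) follows from \eqref{all}, because $\|\sup_j|x_j|\mid\cM_1\|\le\|x\mid\fe_1\|$. It remains to treat (i).

\emph{Step 2. Proof of \upshape(L).} Let $\theta$ be admissible in \eqref{Phi}, with support $S_0$, and let $\varepsilon$ be the corresponding value. The numbers
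\[
\beta_j=\varepsilon\,2^{js}\theta_j^{1/q_2}/E_j(\theta_jk),\qquad j\in S_0,
\]
have $\ell_{q_1}$-norm $1$. Let $P_j$ be the set given by Lemma~\ref{packing} for $t=\theta_jk$, with $2\Lambda+4$ in place of $\Lambda$. The product $P=\prod_{j\in S_0}\beta_jP_j$ lies in the unit ball of $\fn_1$.

Write $\theta(S)=\sum_{j\in S}\theta_j$. Consider the elements of $P$ that agree with a given element on some set $S$ of levels with $\theta(S)\ge\frac12$. Their proportion in $P$ is at most
\[
\sum_{S:\,\theta(S)\ge1/2}\ \prod_{j\in S}2^{-(2\Lambda+4)\theta_jk-j-1}
\le2^{-(\Lambda+2)k}\prod_{j\ge0}(1+2^{-j-1})\le2^{-\Lambda k}.
\]
A greedy selection therefore yields $2^{\Lambda k}$ elements of $P$, any two of which differ on a set $S$ of levels with $\theta(S)>\frac12$. On each level $j$ where $x$ and $x'$ differ,
\[
2^{-js}\|x_j-x'_j\mid\cM_2\|\ge c\,2^{-js}\beta_jE_j(\theta_jk)=c\,\varepsilon\,\theta_j^{1/q_2}.
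\]
Hence $\|x-x'\mid\fn_2\|\ge c\,2^{-1/q_2}\varepsilon$.

\emph{Step 3. Proof of \upshape(U).} Let $\|x\mid\fn_1\|\le1$ and $\beta_j=\|x_j\mid\cM_1\|$. We describe an approximation of $x$ with $O(k)$ bits.

\emph{Substep 3.1.} For $j<j_k$ we round the entries of $x_j$ to the grid of mesh $2^{-(j_k-j)(s+1)}$. Since $\sum_{R\in\cD_j}|x_R|^p\le2^{jd}$, this takes $O(2^{jd}(j_k-j))$ bits. The total over $j<j_k$ is $O(k)$. As $\|f\mid\cM_2\|\le\|f\mid L_\infty\|$ for $f$ on $Q^0$, the error in $\fn_2$ is $\ls2^{-j_ks}\le\Phi(k)$.

\emph{Substep 3.2.} For $j\ge j_k$ let $\theta_j$ be the largest $\tau\in\{1,\frac12,\frac14,\dots\}$ with
\begin{equation}\label{alloc}
2^{-js}\beta_jE_j(\tau k)\ge2\,\Phi(k)\,\tau^{1/q_2},
\end{equation}
and let $\theta_j=0$ if there is none. The inequality \eqref{alloc} persists when $\tau>0$ is decreased.

Suppose that finitely many of the $\theta_j$ had a sum of at least $1$. We could decrease them to a sequence that is admissible in \eqref{Phi} and still satisfies \eqref{alloc}. The $\ell_{q_1}$-norm in \eqref{Phi} would then be at most $\|\beta\mid\ell_{q_1}\|/(2\Phi(k))\le1/(2\Phi(k))$, which contradicts the definition of $\Phi(k)$. Hence $\sum_j\theta_j\le1$, and every $\theta_j$ is at most $\frac12$.

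Put $t_j=2\theta_jk$, so that $t_j\le k\le2^{jd}$. By the maximality of $\theta_j$,
\begin{equation}\label{err}
2^{-js}\beta_jE_j(t_j)\le2\,\Phi(k)\,(2\theta_j)^{1/q_2}.
\end{equation}
For $\theta_j=0$ this is obtained by letting $\tau\to0$, with the conventions $E_j(0)=N_j$ and $0^0=1$. The right-hand side of \eqref{err} has $\ell_{q_2}$-norm $\ls\Phi(k)$. So it suffices to approximate each $x_j$ in $\cM_2$ with an error $\ls\beta_jE_j(t_j)$.

\emph{Substep 3.3.} If $t_j\le j+1$, we approximate $x_j$ by $0$. By Lemma~\ref{elem}(i) the error is at most $\beta_jN_j=\beta_jE_j(t_j)$. No bits are needed.

If $t_j>j+1$, choose $r_j\in\no$ with $2^{-r_j-1}<\beta_j\le2^{-r_j}$ and apply \eqref{one} to $2^{r_j}x_j$ with $t=t_j$. This gives the required error, with an element of $Z_{t_j}$ that is specified by $O(t_j)$ bits. We must also record $j$, $\log(1/\theta_j)$ and $r_j$. Now $1/\theta_j\le2k\le2^{jd+1}$. Moreover \eqref{alloc} and \eqref{triv} give $\beta_j\ge\theta_j^{1/q_2}/N_j$, and $N_j\le2^{jd/p}$. So all three integers are $O(j+1)$, and they also need only $O(t_j)$ bits. Since $\sum_jt_j\le2k$, the proof is complete.
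\end{proof}

\begin{remark}
By Lemma~\ref{elem}(i) and H\"older's inequality, $\Phi(1)=\|(2^{-js}N_j)_j\mid\ell_{q^*}\|$ with $\frac1{q^*}=(\frac1{q_2}-\frac1{q_1})_+$. So $\Phi(1)<\infty$ is the continuity condition of \cite{HMS26}, the local form of the condition in \cite{HMS22}. Moreover
\[
\sup_{j\ge k}2^{-js}N_j\le\Psi(k)\le\sup_{j\ge j_k}2^{-js}N_j .
\]
Thus $\fe_1\hookrightarrow\fe_2$ is compact if and only if $2^{-js}N_j\to0$. For $s\le0$ neither embedding can be compact, by Lemma~\ref{packing}.
\end{remark}

\section{Entropy numbers of embeddings of function spaces}\label{func}

We return to \eqref{emb}. The functions $\Psi$ and $\Phi$ are those of \eqref{Psi} and \eqref{Phi}, with $s=s_1-s_2$.

\begin{theorem}\label{fs}
Let $\Omega\subset\rd$ be a nonempty bounded open set. Let $s_1>s_2$, $0<p_i<\infty$, $0<q_i\le\infty$ and $\varphi_i\in\cG_{p_i}$ with $\varphi_i(1)=1$, $i=1,2$. If $\cA=\cE$ and $q_i<\infty$, let $\varphi_i$ satisfy \eqref{eps}. Whenever the embedding \eqref{emb} is continuous, and in particular whenever it is compact,
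\[
e_k(\id_\cN)\sim\Phi(k)\qquad\text{and}\qquad e_k(\id_\cE)\sim\Psi(k),\qquad k\in\nat,
\]
respectively. It is continuous if and only if $\Phi(1)<\infty$ or $\Psi(1)<\infty$, respectively.
\end{theorem}

\begin{proof}
We use one wavelet system for both spaces and multiply the coefficients of level $j$ by $2^{js_1}$. For sequences indexed by $\cD$, the spaces $a^{s_i}_{\varphi_i,p_i,q_i}$ then become $\fn_i$ or $\fe_i$. Let $I$ be the corresponding embedding in Theorem~\ref{main}.

\emph{Step 1.} Suppose that $I$ is continuous. Let $f$ be in the unit ball of the source space, and let $g$ be an extension of $f$ to $\rd$ with quasi-norm at most $2$. In the wavelet series of $g$ we omit all terms whose supports do not meet $\Omega$. This does not change the restriction to $\Omega$.

The cubes of the remaining terms lie in a fixed finite union of unit cubes. So the remaining coefficients split into a fixed number $M$ of translates of sequences indexed by $\cD$; the scaling coefficients count as sequences on level $0$. By Theorem~\ref{wavelet} each of them has quasi-norm $\ls1$ in the source space of $I$. We replace each by an element of a net for $I$, form the wavelet series, and restrict it to $\Omega$. This shows that \eqref{emb} is continuous and that $e_{Mk}(\id_\cA)\ls e_k(I)$.

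\emph{Step 2.} Suppose that \eqref{emb} is continuous. Fix $G$, and choose a dyadic cube $Q'$ of side length $2^{-j'}\le1$ such that $\operatorname{supp}\psi^G_{j,m}\subset\Omega$ whenever $Q_{j,m}\subset Q'$. The corresponding coefficients of a distribution depend only on its restriction to $\Omega$. By Theorem~\ref{wavelet}, the embedding of the sequence spaces over $Q'$ therefore factors through $\id_\cA$. Since $\varphi_i(2^{-j'}t)\sim\varphi_i(t)$, the affine map of $Q'$ onto $Q^0$ identifies that embedding with $I$, up to equivalent quasi-norms. So $I$ is continuous and $e_k(I)\ls e_k(\id_\cA)$.

The assertion now follows from Theorem~\ref{main}, including the relation $e_k(I)\sim e_{2k}(I)$.
\end{proof}

Next we evaluate the formulas for $\varphi_i(t)=t^{d/u_i}$. We use the notation
\[
\sigma=\frac{s_1-s_2}d,\quad\rho=\frac{p_1}{u_1},\quad
\kappa_1=\Big(\frac1{p_1}-\frac1{p_2}\Big)_+,\quad
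\kappa_2=\frac{u_1}{p_1}\Big(\frac1{u_1}-\frac1{u_2}\Big),\quad
\kappa=\max(\kappa_1,\kappa_2).
\]
The condition for compactness is $\sigma>\rho\kappa$, cf.\ \cite{HS20}.

\begin{corollary}\label{power}
Let $0<p_i\le u_i<\infty$, $0<q_i\le\infty$ and $\sigma>\rho\kappa$. For $k\ge2$ the embedding $\id_\cA:\cA^{s_1}_{u_1,p_1,q_1}(\Omega)\hookrightarrow\cA^{s_2}_{u_2,p_2,q_2}(\Omega)$ satisfies the following.
\begin{itemize}
\item[\upshape\bfseries(i)] If $\sigma>\kappa$, then $e_k(\id_\cA)\sim k^{-\sigma}$.
\item[\upshape\bfseries(ii)] If $\sigma<\kappa$, then $e_k(\id_\cA)\sim\big(\frac{\log k}k\big)^\alpha$, where $\alpha=\frac{\sigma-\rho\kappa}{1-\rho}<\sigma$.
\item[\upshape\bfseries(iii)] If $\sigma=\kappa$, then $e_k(\id_\cA)\sim\big(\frac{\log k}k\big)^\sigma(\log k)^\zeta$, where
\[
\zeta=\begin{cases}
0,&\cA=\cE,\\
\big(\sigma+\frac1{q_2}-\frac1{q_1}\big)_+,&\cA=\cN,\ \kappa_1\ge\kappa_2,\\
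\big(\frac1{q_2}-\frac1{q_1}\big)_+,&\cA=\cN,\ \kappa_1<\kappa_2.
\end{cases}
\]
\end{itemize}
\end{corollary}

\begin{proof}
\emph{Step 1.} We have $a_\nu=2^{\nu d\rho}$ and $b_\nu=a_\nu^{-\omega}$ with $\omega=1/(\rho u_2)>0$. Also $\kappa_1=\frac1p-\gamma$ and $\kappa_2=\frac1p-\omega$. Hence on $A_j$
\begin{equation}\label{Fpow}
F=w^{\kappa_1}v^{\kappa_2-\kappa_1}\Big(\frac v{a_\nu}\Big)^\omega
=w^{\kappa_2}\Big(\frac vw\Big)^{\kappa_2-\kappa_1}\Big(\frac v{a_\nu}\Big)^\omega\le w^\kappa .
\end{equation}
In particular $2^{-js}N_j\le2^{-jd(\sigma-\rho\kappa)}$, so the embedding is continuous. We may assume that $k$ is large.

In (ii) and (iii) we have $\rho<1$. In these cases let $j^*$ be the least $j$ with $2^{jd}\log(2a_j)/a_j\ge k$. Then
\begin{equation}\label{jstar}
2^{j^*d(1-\rho)}\sim\frac k{\log k},\qquad j^*\sim\log k,\qquad2^{j^*d}\ge k .
\end{equation}
In (iii) we put $\alpha=\sigma$, in agreement with the formula in (ii).

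\emph{Step 2. Lower bounds.} For (i) use \eqref{triv}. For (ii) and (iii) let $1\le w\le a_j$. If $\kappa_1\ge\kappa_2$, the triple $(0,1,w)$ has $F=w^\kappa$ and $H_j\ge2^{jd}\log(2w)/w$. If $\kappa_1<\kappa_2$, take $(\nu,w,w)$ with the least $\nu$ such that $a_\nu\ge w$. This triple has $F\sim w^\kappa$ and $H_j\ge2^{jd}/w$, and for $w=a_j$ it has $H_j\ge2^{jd}\log(2w)/w$. The choice $j=j^*$, $w=a_{j^*}$ gives in both cases
\[
\Phi(k)\ge\Psi(k)\gtrsim2^{-j^*d(\sigma-\rho\kappa)}\sim\Big(\frac{\log k}k\Big)^\alpha .
\]

Now let $\sigma=\kappa$. Fix $\varepsilon>0$ with $(1+2\varepsilon)(1-\rho)<1$. There are $n\sim\log k$ levels with $k^{1+\varepsilon}\le2^{jd}\le k^{1+2\varepsilon}$, and we put $\theta_j=1/n$ on them. Let $w=2^{jd}nL/k$, where $L=\varepsilon\log k$ if $\kappa_1\ge\kappa_2$, and $L=1$ otherwise. Then $k^\varepsilon\le w\le a_j$, and the triples above have $H_j\ge k/n$. Hence $2^{-js}E_j(k/n)\gtrsim(nL/k)^\sigma$, and
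\[
\Phi(k)\gtrsim n^{\frac1{q_2}-\frac1{q_1}}\Big(\frac{nL}k\Big)^\sigma .
\]
The two estimates of this step give all the lower bounds.

\emph{Step 3. A criterion for upper bounds.} Write $\eta_j(\tau)=2^{-js}E_j(\tau k)$ for $0<\tau\le\min(1,2^{jd}/k)$. Suppose that, for some $j_0,j_1\in\no$ and constants $c,C>0$ independent of $k$,
\begin{equation}\label{crit}
\eta_j(\tau)\le A\,\tau^{-\sigma}\chi_{\{j\le j_1\}}+B\,\tau^{-C}2^{-c|j-j_0|}.
\end{equation}
Then $\Psi(k)\le A+B$, and we claim that
\[
\Phi(k)\ls A\,(j_1+1)^{(\sigma+\frac1{q_2}-\frac1{q_1})_+}+B .
\]
Let $\theta$ be admissible in \eqref{Phi}. Let $S$ be the set of levels at which the first term of \eqref{crit}, with $\tau=\theta_j$, is larger than the second. If $\theta(S)\ge\frac12$, then by H\"older's inequality the norm in \eqref{Phi} is at least
\[
\frac1{2A}\big\|(\theta_j^{\sigma+1/q_2})_{j\in S}\mid\ell_{q_1}\big\|\gtrsim\frac1A\,(j_1+1)^{-(\sigma+\frac1{q_2}-\frac1{q_1})_+}.
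\]
Otherwise some $j\notin S$ has $\theta_j\gtrsim(1+|j-j_0|)^{-2}$, and its entry in \eqref{Phi} alone is $\gtrsim1/B$. This proves the claim.

\emph{Step 4. Upper bounds.} By Lemma~\ref{elem}(ii), a triple with $H_j\ge\tau k$ satisfies
\begin{equation}\label{wbound}
\frac w{\log(2w)}\le\frac{2^{jd+1}}{\tau k}.
\end{equation}

\emph{Substep 4.1.} Let $\sigma>\kappa$. By \eqref{Fpow} and \eqref{wbound}, $E_j(\tau k)\ls(2^{jd}/\tau k)^{\kappa'}$ for every $\kappa'>\kappa$. We take $\kappa'\in(\kappa,\sigma)$ for $j\ge j_k$, and $\kappa'=\sigma+1$ for $j<j_k$. This gives \eqref{crit} with $A=0$, $B\sim k^{-\sigma}$ and $j_0=j_k$, and (i) follows.

\emph{Substep 4.2.} Let $\sigma\le\kappa$ and $j_0=j_1=j^*$. For $j\ge j^*$,
\[
\eta_j(\tau)\le2^{-jd(\sigma-\rho\kappa)}\sim\Big(\frac{\log k}k\Big)^\alpha2^{-(j-j^*)d(\sigma-\rho\kappa)}.
\]
For $j\le j^*$ we have $\log(2w)\ls\log k$. So \eqref{Fpow}, \eqref{jstar} and \eqref{wbound} give
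\begin{equation}\label{low}
\eta_j(\tau)\ls\tau^{-\kappa}2^{jd(\kappa-\sigma)}\Big(\frac{\log k}k\Big)^\kappa
\sim\tau^{-\kappa}\Big(\frac{\log k}k\Big)^\alpha2^{-(j^*-j)d(\kappa-\sigma)}.
\end{equation}
Thus \eqref{crit} holds with $B\sim(\log k/k)^\alpha$, where $A=0$ if $\sigma<\kappa$ and $A\sim B$ if $\sigma=\kappa$. This proves (ii) and the first two cases of (iii).

\emph{Substep 4.3.} Let $\sigma=\kappa_2>\kappa_1$ and $j\le j^*$. Consider a triple with $H_j\ge\tau k$. If the second term of $H_j$ is at least $\tau k/2$, then $w\le2^{jd+1}\log(2w/v)/(\tau k)$. The factor $(v/w)^{\kappa_2-\kappa_1}$ in \eqref{Fpow} absorbs the logarithm, so that $2^{-js}F\ls(\tau k)^{-\sigma}$.

Otherwise the first term is at least $\tau k/2$. Then
\[
\frac v{a_\nu}\ls\frac{2^{\nu d(1-\rho)}\log k}{\tau k}\ls\tau^{-1}2^{-(j^*-j)d(1-\rho)}.
\]
We keep the factor $(v/a_\nu)^\omega$ of \eqref{Fpow} and estimate $w^\sigma$ as in \eqref{low}. This yields
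\[
2^{-js}F\ls\tau^{-\sigma-\omega}\Big(\frac{\log k}k\Big)^\sigma2^{-(j^*-j)d(1-\rho)\omega}.
\]
So \eqref{crit} holds with $A\sim k^{-\sigma}$ and $B\sim(\log k/k)^\sigma$. This is the last case of (iii).
\end{proof}

\begin{remark}\label{correction}
Part (i) is contained in \cite{HS20}. For $\kappa_1\ge\kappa_2$, the exponent $\alpha$ in (ii) was found in \cite{HS20}, and the logarithmic factor in \cite{Liu}, where it is stated explicitly for $u_1=u_2$.

For $\kappa_2\ge\kappa_1$, assertion (a) in the introduction of \cite{HS20} (we refer to the arXiv version) claims the order $k^{-\sigma}$ for every compact embedding. By Corollary~\ref{power} this fails when $\rho\kappa_2<\sigma\le\kappa_2$. The failure can be seen directly. Let $p_1=p_2=1$, $u_1=2$, $u_2=4$, and let $j$ be even. Give the values $\pm2^{jd/2}$ to one fixed cube of $\cD_j$ in each cube of $\cD_{j/2}$. These functions lie in the unit ball of $m^j_1$, and their mutual distances in $m^j_2$ are at least $2^{jd/4}$. Taking $k=2^{jd/2}$ we get $e_k\gtrsim k^{-(2\sigma-1/2)}$, which is larger than $k^{-\sigma}$ for $\frac14<\sigma<\frac12$. For general $\varphi_i$, it was observed in \cite{Liu} that the order $k^{-\sigma}$ can fail with $p_1=p_2$.
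\end{remark}

\begin{remark}
The orders in (i) and (ii) do not depend on $q_1,q_2$. The spaces $\cE^s_{u,p,q}$ and the Besov-type spaces $B^{s,\tau}_{p,q}$ with $\tau=\frac1p-\frac1u$ lie between $\cN^s_{u,p,\min(p,q)}$ and $\cN^s_{u,p,\infty}$, cf.\ \cite{HLMS}. So (i) and (ii) hold for embeddings between any two of these three scales. We make no claim about Besov-type spaces or mixed embeddings when $\sigma=\kappa$.
\end{remark}

\begin{example}
We conclude with a limiting Sobolev embedding that is compact only because of a logarithm in $\varphi_1$. Let $p_1<p_2$, $\sigma=\frac1{p_1}-\frac1{p_2}$ and $r>0$. Let $\varphi_1\in\cG_{p_1}$ satisfy $\varphi_1(t)\sim t^{d/p_1}(1+|\log t|)^r$ for $t\le1$, and $\varphi_1(t)=t^{d/p_1}$ for $t\ge1$. Then $a_j\sim2^{jd}(j+1)^{-rp_1}$, and \eqref{Eclass} gives
\[
2^{-js}E_j(k)\sim\min\Big((j+1)^{-rp_1},\ \frac1k\log\frac{2^{jd+1}}k\Big)^\sigma .
\]
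The supremum over $j$ is reached, up to constants, for $j\sim k^{1/(1+rp_1)}$. Hence, for all $q_1$ and $q_2$,
\[
e_k\big(\id:\cE^{s_1}_{\varphi_1,p_1,q_1}(\Omega)\hookrightarrow F^{s_2}_{p_2,q_2}(\Omega)\big)\sim k^{-\sigma\frac{rp_1}{1+rp_1}} .
\]
\end{example}

\end{document}
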